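# Schrijver's conjecture on Eulerian orientations holds for large minimum degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1983 Schrijver conjectured an upper bound for the number of Eulerian orientations of a simple graph with given degrees, attained by disjoint unions of cliques. We prove the conjecture, with its equality case, for all graphs whose minimum degree exceeds an absolute constant. For arbitrary graphs we prove it up to a factor $\exp(O(\sum_v d_v^{-2}\log d_v))$. This settles, with the optimal error term, the conjecture of Isaev, McKay and Zhang that Pauling's residual entropy estimate is asymptotically exact whenever the harmonic mean degree tends to infinity. We also show that at most finitely many connected regular graphs can violate Schrijver's conjecture.

## 1. Introduction

All graphs are finite and simple, and all their degrees $d_v$ are positive and even. Let $n$ be the number of vertices and $\mathrm{EO}(G)$ the number of Eulerian orientations. Let $\mathrm{RT}(k)=\mathrm{EO}(K_k)$ be the number of regular tournaments. The *residual entropy* and *Pauling's estimate* are
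$$\rho(G)=\frac1n\log \mathrm{EO}(G),\qquad \widehat\rho(G)=\frac1n\sum_v\log\left(2^{-d_v/2}\binom{d_v}{d_v/2}\right).$$
Lieb and Wu [LW] and Schrijver [S] proved that $\rho\ge\widehat\rho$. There are two conjectures in the other direction, and the first implies the second.

**Conjecture A** (Schrijver [S]). For every graph,
$$\mathrm{EO}(G)\le\prod_v \mathrm{RT}(d_v+1)^{1/(d_v+1)}.\tag{1}$$

**Conjecture B** (Isaev, McKay and Zhang [IMZ1]). If the harmonic mean degree $d_{\rm hm}=n/\sum_v d_v^{-1}$ tends to infinity, then $\rho(G)=\widehat\rho(G)+o(1)$.

### Previous results

Las Vergnas [LV] gave an upper bound for regular graphs that is strong when the girth is large. Isaev, McKay and Zhang [IMZ1] proved that $\rho-\widehat\rho\le 27/10$, and that $\rho-\widehat\rho\le\log2+O(\delta^{-1}\log^2\delta)$, where $\delta$ is the minimum degree. They proved Conjecture B for good expanders of degree $\gg\log^8n$. They also obtained its conclusion with high probability for random graphs in two ranges of degree sequences.

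Hasheminezhad, Isaev, McKay and Zhang [HIMZ] proved Conjecture B for regular graphs under constraints on the number of short circuits. The regular case is also a problem in the benchmark [L+], which reports machine-generated work on it. We claim no priority for the bare $o(1)$ statement for regular graphs.

Conjecture A was checked by computer for small graphs in [IMZ1]. It is trivial for 2-regular graphs. For 4-regular graphs it follows from work of Bartzos and Samaris [BS]. Srimani, Verstraëte and Yang [SVY] extended that result to a bound for multigraphs with degrees 2 and 4. We know of no earlier proof for $d$-regular graphs for any $d\ge6$.

### New results

**Theorem 1.** There is an absolute constant $d_0$ such that (1) holds for every graph of minimum degree at least $d_0$. For these graphs, equality holds if and only if every component is complete.

There is no assumption on regularity, expansion or the number of vertices.

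**Theorem 2.** There is an absolute constant $C$ such that every graph satisfies
$$\mathrm{EO}(G)\le \exp\Big(C\sum_v\frac{\log d_v}{d_v^2}\Big)\prod_v \mathrm{RT}(d_v+1)^{1/(d_v+1)}.$$

**Corollary 3.** Every graph satisfies
$$\rho(G)-\widehat\rho(G)\le\frac{\log d_{\rm hm}+O(1)}{d_{\rm hm}}.$$
In particular, Conjecture B is true.

Cliques show that this is optimal up to the $O(1)$ term.

**Theorem 4.** For every even $d\ge6$, inequality (1) holds strictly for all connected $d$-regular graphs with at least $24(d+1)$ vertices.

Theorems 1 and 4, with the known cases $d=2,4$, leave only finitely many connected regular graphs undecided. We do not compute $d_0$, and Conjecture A remains open in general for graphs with vertices of small degree.

### Method

We require the vertices to be balanced one at a time. The cost of each step is governed by the number of random trails that return to the current vertex. A symmetry argument bounds the mean of this number, and real-rootedness converts the mean into a bound on the cost.

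Edge pairings in this problem go back to [LW, S]. Stable polynomials were used for lower bounds on orientation counts in [CS], following Gurvits [G]. The random vertex order is borrowed from Radhakrishnan's proof of Brégman's theorem [R].

## 2. Preliminaries

For even $d\ge0$ put $p(d)=2^{-d}\binom d{d/2}$, and write $\langle h\rangle=\frac1\pi\int_0^\pi h(\theta)\,d\theta$. We use the standard formulas
$$\sqrt{\tfrac{2}{\pi(d+1)}}\le p(d)\le\sqrt{\tfrac2{\pi d}},\qquad \log p(d)=-\tfrac12\log\tfrac{\pi d}2-\tfrac1{4d}+O(d^{-2}),\tag{2}$$
$$\binom Ni\langle\sin^{2i}\cos^{2N-2i}\rangle=p(2i)\,p(2N-2i),\qquad \sum_{i\ge0}p(2i)x^i=(1-x)^{-1/2}.\tag{3}$$
Inserting an extra factor $\sin^2$ in the average in (3) multiplies it by $\frac{2i+1}{2N+2}$. Inserting $\cos^2$ multiplies it by $\frac{2N-2i+1}{2N+2}$.

For $1\le i\le d/2$ we have $2i(d-2i+1)\ge d$, and so
$$\frac{p(d-2i)}{p(d)}=\prod_{t=0}^{i-1}\frac{d-2t}{d-2t-1}\le\frac d{d-2i+1}\le\min\Big\{2i,\ 1+\frac{4i^2}d\Big\}.\tag{4}$$

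Define
$$T(G)=\frac{\mathrm{EO}(G)}{2^{|E|}\prod_vp(d_v)}=e^{n(\rho-\widehat\rho)},\qquad \beta(d)=\frac{\log T(K_{d+1})}{d+1}.$$
Then (1) is equivalent to $\log T(G)\le\sum_v\beta(d_v)$.

Let $t(G)$ be the number of spanning trees, $L$ the Laplacian, and $J$ the all-ones matrix. Define $\Gamma(G)$ by
$$\mathrm{EO}(G)=2^{|E|}(2/\pi)^{(n-1)/2}\,t(G)^{-1/2}\,\Gamma(G).$$
We need the following theorem only for nearly complete graphs. It is the dense case of [IMZ2, Corollary 1.2, and Theorem 1.1 with $c=2$].

**Theorem IMZ.** Fix $\alpha>0$. Consider a sequence of graphs with $n\to\infty$ in which at least $\alpha n|U|$ edges leave each set $U$ of at most $n/2$ vertices. Then
$$\log\Gamma(G)=-\frac14\sum_{vw\in E}\Big(\frac1{d_v}+\frac1{d_w}\Big)^2+O(n^{-1}),\tag{5}$$
$$\log\Gamma(G)=\sum_{r=1}^3\frac1{r!}\,\kappa_r\Big(\sum_{vw\in E}P(Y_v-Y_w)\Big)+O(n^{-2}).\tag{6}$$
Here $\kappa_r$ is the $r$th cumulant, $P(x)=-\frac{x^4}{12}-\frac{x^6}{45}-\frac{17x^8}{2520}$, and $Y$ is a centred Gaussian vector with covariance $(L+J)^{-1}$.

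For $K_n$, formula (5) gives McKay's asymptotic [M] in the form $\mathrm{RT}(n)=(n/e)^{1/2}(2^{n+1}/\pi n)^{(n-1)/2}e^{O(1/n)}$. By (2),
$$\beta(d)=\frac{\log(d+1)+c_0}{d+1}+O(d^{-2}),\qquad c_0=\tfrac12\log\tfrac\pi2-\tfrac34=-0.524\ldots\tag{7}$$

## 3. Balancing one vertex

Orient the edges independently and uniformly at random. A vertex is *balanced* if its in-degree equals its out-degree. For $S\subseteq V$, let $\mathbb P_S$ and $\mathbb E_S$ refer to this law conditioned on all vertices of $S$ being balanced. For $v\notin S$ put
$$F(v,S)=\log\frac{\mathbb P_S(v\text{ is balanced})}{p(d_v)}.$$
Given any ordering of $V$, let $S_v$ be the set of vertices before $v$. The chain rule gives
$$\log T(G)=\sum_vF(v,S_v).\tag{8}$$

Sample an orientation from $\mathbb P_S$. Independently at each $w\in S$, match the incoming edges to the outgoing edges by a uniform bijection. Let $\Pi$ record the resulting pairs, without directions. Following these pairs partitions $E$ into two kinds of trails:

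- *circuits*, which are closed trails inside $S$;
- *strands*, which have both ends outside $S$ and all interior vertices in $S$.

An edge with no end in $S$ is a strand by itself. The two ends of a strand may be the same vertex.

Every orientation balanced on $S$ is compatible with the same number of systems $\Pi$. Hence, given $\Pi$, the circuits and strands are directed independently and uniformly. The number of strands is always $\frac12\sum_{u\notin S}d_u$, so the probability of $\Pi$ is proportional to $2^{\#\text{circuits}}$.

For $v\notin S$, let $\ell_v$ be the number of strands with both ends at $v$. Each such strand contributes one incoming and one outgoing edge at $v$. Therefore
$$\mathbb P_S(v\text{ is balanced})=\mathbb E_S\,p(d_v-2\ell_v)=\langle\mathbb E_S\cos^{d_v-2\ell_v}\rangle.\tag{9}$$

Call an edge with exactly one end in $S$ a *boundary edge*.

**Lemma 5.** Let $e\ne e'$ be edges at $w\in S$. Let $\sigma_e=1$ if $e$ points away from $w$, and $\sigma_e=-1$ otherwise. Then $\mathbb E_S\,\sigma_e\sigma_{e'}\le0$. If both are boundary edges, then with $S'=S\setminus\{w\}$ and $D=d_w-2\ell_w$,
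$$-\mathbb E_S\,\sigma_e\sigma_{e'}=\frac{\mathbb E_{S'}[\,p(D)/(D-1)\,]}{\mathbb E_{S'}\,p(D)}\ge\frac1{d_w-1}.\tag{10}$$

*Proof.* Sample the orientation and $\Pi$ for $S'$, and then condition on $w$ being balanced. This reweights $\Pi$ by $p(D)$.

Given $\Pi$, the strands with both ends at $w$ still have independent uniform directions. Independently of them, the signs of the other $D$ edges at $w$ form a uniform vector with sum zero. So the conditional mean of $\sigma_e\sigma_{e'}$ is $-1$, $0$ or $-1/(D-1)$. Two boundary edges are always in the last case. ∎

For $w\in S$ let $j_w=|N(w)\setminus S|$. Put
$$y(d,j)=\frac{d-j}{(d-1)j}\qquad(1\le j\le d).$$
Thus $y(d,1)=1$, and $0\le y(d,j)\le\frac12$ for $j\ge2$.

**Lemma 6.** For $v\notin S$,
$$2\,\mathbb E_S\ell_v\le\lambda:=\sum_{w\in N(v)\cap S}y(d_w,j_w).$$

*Proof.* The strands pair up the boundary edges. Permuting the boundary edges at one vertex of $S$ does not change the number of circuits. So the probability that two given boundary edges are paired depends only on their ends $w,x\in S$. Call it $g_{wx}=g_{xw}$. Whenever $j_w\ge1$,
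$$(j_w-1)g_{ww}+\sum_{x\ne w}j_xg_{wx}=1,\tag{11}$$
where terms with zero coefficient are omitted.

Two boundary edges at $w$ have opposite signs if they are paired, and independent signs otherwise. So $g_{ww}$ is the quantity in (10). Hence $\sum_{x\ne w}j_xg_{wx}\le(d_w-j_w)/(d_w-1)$.

Since $G$ is simple, we obtain, summing over ordered pairs of distinct $w,x\in N(v)\cap S$,
$$2\,\mathbb E_S\ell_v=\sum_{w\neq x} g_{wx}\le\sum_{w\ne x}\frac{g_{wx}}2\Big(\frac{j_x}{j_w}+\frac{j_w}{j_x}\Big)=\sum_{w\ne x}\frac{j_xg_{wx}}{j_w}\le\lambda.\qquad∎$$

**Lemma 7.** Let $v\notin S$, and suppose that $\ell_v\le N$ always, where $N\ge1$ is an integer. Put $z=\mathbb E_S\ell_v/N$. Then, for every real $\theta$,
$$\mathbb E_S\cos^{2N-2\ell_v}\theta\le(\cos^2\theta+z\sin^2\theta)^N.$$

*Proof.* A polynomial is *stable* if it has no zero with all variables in the open upper half-plane. Differentiating a stable polynomial, or setting a variable to a real number, gives a stable polynomial or zero [W, Lemma 2.4].

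The generating polynomial of the out-degrees is $\prod_{uw\in E}(x_u+x_w)$, which is stable. For each $w\in S$, extract the coefficient of $x_w^{d_w/2}$ by differentiating and setting $x_w=0$. Set all remaining variables except $x=x_v$ equal to 1. The result is a positive multiple of
$$\mathbb E_S\,x^{\text{outdeg}(v)}=\Big(\frac{1+x}2\Big)^{d_v}\Psi\Big(\frac{4x}{(1+x)^2}\Big),\qquad \Psi(\zeta)=\mathbb E_S\,\zeta^{\ell_v}.$$
This real polynomial in $x$ therefore has only real zeros. A nonreal zero $\zeta$ of $\Psi$ would give a nonreal zero $x$ through $4x=\zeta(1+x)^2$. So $\Psi$ also has only real zeros.

Consequently $\Psi(\zeta)=\prod_{i=1}^N(1-q_i+q_i\zeta)$, where the $q_i\in[0,1]$ have average $z$. The left side of the claim equals $\prod_i(\cos^2\theta+q_i\sin^2\theta)$. Apply the AM–GM inequality. ∎

Let $B(v)$ be the ball of radius 5 about $v$, and put $\eta=\log(17/16)$.

**Lemma 8.** If $v\notin S$ and $B(v)\not\subseteq S\cup\{v\}$, then $\mathbb P_S(v\text{ is balanced})\le e^{-\eta}$.

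*Proof.* Take a shortest path from $v$ to a vertex outside $S\cup\{v\}$. It has at most four interior vertices, all in $S$. We claim that under $\mathbb P_{S\cup\{v\}}$ it is a directed path, in one direction or the other, with probability at least $1/16$.

By Lemma 5, the two path edges at the first interior vertex are directed consistently with probability at least $1/2$. Conditioning on this event is the same as detaching those two edges onto a new vertex of degree 2, which is also required to be balanced. (If the old vertex has degree 2, there is nothing to do.) Repeating the argument in the new graph, along the path, proves the claim.

Reversing a directed path of this kind keeps $S$ balanced and unbalances $v$. This map is injective. Hence $\mathbb P_S(v\text{ is unbalanced})\ge\frac1{16}\mathbb P_S(v\text{ is balanced})$. ∎

Put $f(x)=-\frac12\log(1-x)$. This function is convex, and $f(x)\ge x/2$. For $j\ge2$,
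$$f(y(d,j))=\tfrac12\log\tfrac j{j-1}-\tfrac12\log\tfrac d{d-1}.\tag{12}$$

**Lemma 9.** Let $v\notin S$ and $d=d_v$. Let $b$ be the number of $w\in N(v)\cap S$ with $j_w=1$. Let $Q$ be the sum of $f(y(d_w,j_w))$ over the other $w\in N(v)\cap S$. Let $\chi=1$ if $B(v)\not\subseteq S\cup\{v\}$, and $\chi=0$ otherwise. Put $A=-\log p(d)-\eta\chi$. Then, for an absolute constant $C$,
$$F(v,S)\le\frac bd\Big(A+\frac{C\log d}d\Big)+\Big(1+\frac Cd\Big)\frac Qd.$$

*Proof.* Write $F=F(v,S)$. By (2), $\frac12\log d\le A\le\frac12\log d+O(1)$. By Lemma 8, $F\le A$.

Formula (9) gives $F\le\mathbb E_S\ell_v/p(d)\le(b+2Q)/(2p(d))$. This proves the lemma for bounded $d$, so assume that $d$ is large.

Put $x=\lambda/d\le1$. By (9), Lemma 6, Lemma 7 with $N=d/2$, and (3),
$$e^F\le\sum_{i=0}^{d/2}p(2i)\,\frac{p(d-2i)}{p(d)}\,x^i.\tag{13}$$

*Case $b\le d/2$.* Here $x\le3/4$. By (3) and (4), $e^F\le(1-x)^{-1/2}+O(x/d)$, so $F\le(1+O(1/d))f(x)$. Since $f'\le2$ on $[0,3/4]$, Jensen's inequality gives
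$$f(x)\le \frac{2b}d+f\Big(x-\frac bd\Big)\le\frac{2b+Q}d.$$
This suffices, because $A\to\infty$ as $d\to\infty$.

*Case $b>d/2$.* Put $s=d-b$. If $s\le64$, then $F\le A\le\frac bd(A+128A/d)$, as required.

Suppose that $64<s<d/2$. The coefficients in (13) are symmetric under $i\mapsto d/2-i$. So the sum is at most twice its part with $i\le d/4$, and (4) gives $e^F\le4(1-x)^{-1/2}$. As $1-x\ge s/(2d)$, we get
$$F\le A-\tfrac12\log(s/32).$$
The function $\frac12\log(s/32)-sA/d$ is concave in $s$. For large $d$ it is positive at both $s=64$ and $s=d/2$. Hence $F\le A-sA/d=bA/d$. ∎

## 4. A bound for all graphs

Define the nonnegative quantities
$$\varepsilon(d)=\frac{\log d}{d^2},\qquad \xi_v=\frac1{d_v+1}-\frac1{|B(v)|},\qquad I_{vw}=\frac{\log\min(d_v,d_w)}3\Big(\frac1{d_v}-\frac1{d_w}\Big)^2.$$

**Proposition 10.** There is an absolute constant $C_0>0$ such that every graph satisfies
$$\log T(G)\le\sum_v\beta(d_v)+C_0\sum_v\varepsilon(d_v)-\eta\sum_v\xi_v-\sum_{e\in E}I_e.$$

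*Proof.* Order $V$ uniformly at random. Apply Lemma 9 to each pair $(v,S_v)$, writing $b_v,Q_v,\chi_v$ for its parameters.

Let $w$ be a neighbour of $v$, of degree $d$. Consider the order induced on $N(w)\cup\{w\}$. The probability that $w$ precedes $v$ and $|N(w)\setminus S_v|=j$ is $\frac{d+1-j}{d(d+1)}$. Therefore
$$\mathbb E\, b_v=\sum_{w\sim v}\frac1{d_w+1},\qquad \mathbb E\, Q_v=\sum_{w\sim v}a(d_w),$$
where, by (12),
$$a(d)=\sum_{j=2}^d\frac{d+1-j}{d(d+1)}f(y(d,j))=\frac{\log d!-\binom d2\log\frac d{d-1}}{2d(d+1)}=\frac{\frac12\log d-\frac34}{d}+O(\varepsilon(d)).$$

Also $\chi_v=0$ exactly when $v$ is last in $B(v)$. So $\mathbb E[b_v(1-\chi_v)]\le d_v/|B(v)|$. Lemma 9 and (2) now give
$$\mathbb E F(v,S_v)\le\frac\eta{|B(v)|}+\sum_{w\sim v}\left[\frac{\frac12\log(d_vd_w)+c_0-\eta}{d_vd_w}+O\left(\frac{\log(d_vd_w)}{d_vd_w}\Big(\frac1{d_v}+\frac1{d_w}\Big)\right)\right].$$
The error for an edge is $O(k^{-3}\log k)$, where $k=\min(d_v,d_w)$. Charging each edge to an end of smaller degree shows that the errors total $O(\sum_v\varepsilon(d_v))$.

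Put $\phi(d)=(\log d+c_0-\eta)/d+2/d^2$. The two main terms belonging to an edge $vw$ sum to at most
$$\frac{\phi(d_v)}{d_w}+\frac{\phi(d_w)}{d_v}=\frac{\phi(d_v)}{d_v}+\frac{\phi(d_w)}{d_w}-\big(\phi(d_v)-\phi(d_w)\big)\Big(\frac1{d_v}-\frac1{d_w}\Big).$$
The derivative of $\phi$ with respect to $1/d$ is $\log d+4/d+c_0-\eta-1$. This is at least $\frac13\log d$, because
$$\tfrac23\log d+\tfrac4d\ge\tfrac23(1+\log6)>1.6>1+\eta-c_0.$$
So the subtracted product is at least $I_{vw}$.

Averaging (8) over the ordering yields
$$\log T(G)\le\sum_v\Big(\phi(d_v)+\frac\eta{|B(v)|}+O(\varepsilon(d_v))\Big)-\sum_eI_e.$$
Finally, (7) gives $\phi(d)=\beta(d)-\eta/(d+1)+O(\varepsilon(d))$. ∎

**Proof of Theorem 2 and Corollary 3.** Dropping the last two sums in Proposition 10 gives Theorem 2. By (7), it follows that
$$\rho-\widehat\rho\le\frac1n\sum_v\frac{\log d_v+O(1)}{d_v}.$$
The corollary follows from the concavity of $u\mapsto u\log(1/u)$. ∎

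## 5. Proof of Theorem 1

Both sides of (1) are multiplicative over components, and complete graphs give equality. So if the theorem fails, there is a sequence of connected noncomplete graphs with minimum degree tending to infinity and
$$\log T(G)\ge\sum_v\beta(d_v).\tag{14}$$
All asymptotics in this section are along this sequence. By Proposition 10,
$$\eta\sum_v\xi_v+\sum_eI_e\le C_0\sum_v\varepsilon(d_v).\tag{15}$$

### Step 1: the diameter is at most 4

Call $v$ *tight* if $\eta\xi_v\le2C_0\varepsilon(d_v)$. For a constant $C_1$, every tight vertex satisfies
$$|B(v)|\le d_v+C_1\log d_v\le2d_v.\tag{16}$$

Suppose that every tight $v$ has a vertex $x$ at distance exactly 3. All neighbours of $x$ lie in $B(v)\setminus N(v)$, so $d_x\le C_1\log d_v$. On a path of length 3 from $v$ to $x$, the reciprocal degree therefore changes by at least $1/(4C_1\log d_v)$ across some edge $e$. Assign $v$ to this edge. Then
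$$I_e\ge(48C_1^2\log^2d_v)^{-1}.$$

Fix an edge $e$ to which some vertex is assigned, and let $v$ be such a vertex of least degree. Every vertex assigned to $e$ is within distance 2 of one end of $e$ and within distance 3 of both ends. So all of them lie in $B(v)$. By (16), their values of $\varepsilon$ sum to at most $2\log d_v/d_v$. For large minimum degree this is at most $I_e/(2C_0)$.

Hence $\sum_eI_e\ge2C_0\sum_{v\text{ tight}}\varepsilon(d_v)$. Each remaining vertex has $\eta\xi_v>2C_0\varepsilon(d_v)$. Together these contradict (15).

Thus some vertex is within distance 2 of every vertex. The diameter is at most 4, and $B(w)=V$ for all $w$.

### Step 2: the graph is nearly complete

Let $H$ be the complement of $G$ (its degrees need not be even). Let $m\ge1$ be its number of edges, and let $h_w=n-1-d_w$ be its degrees.

By (16), tight vertices have degree at least $n/2$. They contribute $O(n^{-1}\log n)$ to the right side of (15). Every other vertex $w$ contributes at most $\eta\xi_w/2$. So
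$$\sum_w\xi_w+\sum_eI_e=O(n^{-1}\log n).\tag{17}$$
Now $\xi_w=\frac1{d_w+1}-\frac1n\ge h_w/n^2$. It follows that $m=O(n\log n)$ and that all degrees are $\Omega(n/\log n)$. In particular, only $O(\log n)$ vertices have degree less than $n/2$.

If $d_w\le n/4$, then at least half the neighbours of $w$ have degree at least $2d_w$. The edges at $w$ then contribute at least $\log d_w/(24d_w)$ to (17), which forces $d_w=\Omega(n)$. So the minimum degree is $\delta=\Omega(n)$.

Let $|U|\le n/2$. If $|U|\le\delta/2$, at least $\delta|U|/2$ edges leave $U$. Otherwise at least $n|U|/2-m\ge n|U|/4$ edges do. Thus Theorem IMZ applies.

Let $\Delta=\operatorname{diag}(d_w+1)$, and let $A_H$ be the adjacency matrix of $H$. The matrix-tree theorem gives
$$n^2t(G)=\det(L+J)=\det(\Delta+A_H).$$
The symmetric matrix $M=\Delta^{-1/2}A_H\Delta^{-1/2}$ has trace 0 and $\operatorname{tr}M^2=O(m/n^2)=o(1)$. Hence $\log\det(I+M)=O(m/n^2)$. It follows that
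$$\log T(G)=\log\Gamma(G)+\log n+\tfrac12\log\tfrac\pi2-\sum_w\psi(d_w)+O(m/n^2),\tag{18}$$
where
$$\psi(d)=\log\Big(p(d)\sqrt{\pi(d+1)/2}\Big)=\frac1{4d}+O(d^{-2}).$$
For $K_n$ with $n$ odd, (18) holds with no error term.

The function $(\log t+c_0)/t$ is convex for large $t$. Its tangent at $t=n$, together with (7), gives
$$\beta(d_w)\ge\frac{\log n+c_0}n+\frac{h_w(\log n-2)}{n^2}-O(n^{-2}).\tag{19}$$

Passing to a subsequence, we may assume that one of the next two cases always holds.

### Step 3: the case $m\ge n/4$

We have $1/d_w=1/n+O((h_w+1)/n^2)$ and $1/n=O(m/n^2)$. So $\sum_w\psi(d_w)=\frac14+O(m/n^2)$, and (5) gives $\log\Gamma(G)=-\frac12+O(m/n^2)$. By (18),
$$\log T(G)=\log n+c_0+O(m/n^2).$$
Summing (19) gives
$$\sum_w\beta(d_w)\ge\log n+c_0+(2\log n-O(1))\,m/n^2.$$
This contradicts (14).

### Step 4: the case $1\le m<n/4$

Some vertex has degree $n-1$, so $n$ is odd. For every $w$,
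$$\beta(d_w)\ge\beta(n-1)+\frac{h_w(\log n-O(1))}{n^2},\qquad \psi(d_w)=\psi(n-1)+O(h_w/n^2).$$
Both statements are trivial when $h_w=0$. When $h_w\ge1$, they follow from (7), (19) and the expansion of $\psi$. In particular,
$$\sum_w\beta(d_w)\ge\log T(K_n)+(2\log n-O(1))\,m/n^2.$$
By (18), to contradict (14) it now suffices to prove
$$\log\Gamma(G)=\log\Gamma(K_n)+O(m/n^2).\tag{20}$$
We compare the cumulants in (6) for the two graphs.

The covariance matrix for $G$ is $\Sigma=(nI-L_H)^{-1}$, where $L_H$ is the Laplacian of $H$. In the maximum row-sum norm, $\|L_H\|\le2m<n/2$, so $\|\Sigma\|\le2/n$. For each pair $e=vw$ of distinct vertices, put $Y_e=Y_v-Y_w$ and $s_{ee'}=\operatorname{Cov}(Y_e,Y_{e'})$. Then
$$|s_{ee'}|\le4/n,\qquad\sum_{e'}|s_{ee'}|\le4.\tag{21}$$
The same bounds hold for $K_n$, whose covariance matrix is $I/n$.

*The first cumulant.* We have $\mathbb EP(Y_e)=q(s_{ee})$ for a fixed polynomial $q(s)$ divisible by $s^2$. The identity $n\Sigma-I=L_H\Sigma$ shows that the entries in row $v$ of $\Sigma-I/n$ are $O(h_v/n^2)$. So for $e=vw$,
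$$q(s_{ee})=q(2/n)+O\big((h_v+h_w)/n^3\big).$$
These errors sum to $O(m/n^2)$. The $m$ missing edges account for a further $m\,q(2/n)=O(m/n^2)$.

*The cumulants of order $r=2,3$.* By multilinearity, $\kappa_r$ is the sum of the joint cumulants $\kappa(P(Y_{e_1}),\dots,P(Y_{e_r}))$ over $r$-tuples of edges. By Wick's formula [IMZ2, Section 2.1], a joint cumulant of powers of the $Y_{e_i}$ is a sum of products of covariances. The sum runs over those pairings of the factors that connect the indices $1,\dots,r$.

Every monomial of $P$ has degree at least 4, so each product has at least $2r$ factors. Keep $r-1$ factors forming a spanning tree on the indices, and bound the others by $4/n$. Summing along the tree with (21) gives, for each fixed $e_1$ and for either graph,
$$\sum_{e_2,\dots,e_r}\big|\kappa(P(Y_{e_1}),\dots,P(Y_{e_r}))\big|=O(n^{-r-1}).$$

Let $W=\{w:h_w>0\}$, so $|W|\le2m$. For both graphs, the coordinates of $Y$ outside $W$ are independent with variance $1/n$, and all pairs outside $W$ are edges. So the tuples avoiding $W$ contribute equally to the two cumulants. At most $2mn$ pairs meet $W$, so the other tuples contribute $O(mn\cdot n^{-r-1})=O(m/n^2)$.

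Since $m\ge1$, the error in (6) is also $O(m/n^2)$. This proves (20), and with it Theorem 1. ∎

## 6. Proof of Theorem 4

Let $G$ be connected and $d$-regular, with $d\ge6$. Put
$$N=\frac d2-1,\qquad c=-\log(2p(d)),\qquad y_j=y(d,j),$$
so that $2y_2=\frac{d-2}{d-1}$. Define
$$U(d)=\frac1{d-1}\Big(c+\frac{c-f(y_2)}N+\frac12\log\frac d2-\frac N2\log\frac d{d-1}\Big).$$
We shall prove that
$$\log T(G)\le\log2+nU(d),\qquad \beta(d)-U(d)\ge\frac{0.03}{d+1}.\tag{22}$$
These imply the theorem, since $24\cdot0.03>\log2$.

### A log-convex polynomial

By (3), with an extra factor $\cos^2$,
$$R(z):=\frac{\langle\cos^2\,(\cos^2+z\sin^2)^N\rangle}{p(d)}=\sum_{i=0}^Np(2i)\,z^i\prod_{t=0}^{i-1}\frac{d-2-2t}{d-1-2t}.$$
Hence $R(0)=1$, $R(1)=e^c$, and $\log R(z)\le f(2y_2z)$ on $[0,1]$.

We claim that $\log R$ is convex on $[0,1]$. If $N=2$, then $5R=5+2z+z^2$ and $25(RR''-R'^2)=2(1-z)(3+z)\ge0$.

Let $N\ge3$ and $u=R'/R>0$. The coefficients of $R$ show that it satisfies the hypergeometric equation with parameters $(-N,\frac12;-N-\frac12)$. In terms of $u$, this equation is
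$$z(1-z)(u'+u^2)=\big(N+\tfrac12-(N-\tfrac32)z\big)u-\tfrac N2.$$
The equation and its derivative at $z=1$ give $u(1)=N/4$ and $u'(1)=N(N-2)/16>0$.

Suppose that $u'$ has a zero in $(0,1)$, and let $z$ be the largest. Then $u(z)<N/4\le N-\frac32$, and the differentiated equation gives
$$z(1-z)u''(z)=u(z)\big((2z-1)u(z)-N+\tfrac32\big)<0.$$
This is impossible, as $u'>0$ on $(z,1]$. The claim follows.

### The first inequality in (22)

On $[0,y_2]$ define $\Phi(y)=\log R(y/(2y_2))$. Extend $\Phi$ continuously and linearly to $[y_2,1]$ so that $\Phi(2y_2)=c$. By the claim, $\Phi$ is convex and increasing, and
$$\Phi(y)\ge\log R\big(\min\{1,y/(2y_2)\}\big).$$
Also $\Phi(0)=0$, $\Phi\le f$ on $[0,y_2]$, and $\Phi(1)=c+(c-\Phi(y_2))/N\ge c$.

Order the vertices by decreasing distance from a fixed vertex. Every $v$ except the last has at most $d-1$ neighbours in $S_v$, so $\ell_v\le N$. By (9), Lemmas 6 and 7, and Jensen's inequality,
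$$F(v,S_v)\le\Phi\Big(\frac\lambda{d-1}\Big)\le\frac1{d-1}\sum_{w\in N(v)\cap S_v}\Phi(y_{j_w}).$$
For the last vertex, $F=c+\log2$ and every $j_w$ equals 1. So there $F$ is at most the right-hand side plus $\log2$.

Let $r_w$ be the number of later neighbours of $w$. As $v$ runs through them, $j_w$ takes the values $r_w,\dots,1$. The sum $\sum_{j\le r}\Phi(y_j)$ is concave in $r$, and the $r_w$ have average $d/2$. By (8),
$$\log T(G)\le\log2+\frac n{d-1}\sum_{j=1}^{d/2}\Phi(y_j).$$
Substitute the value of $\Phi(y_1)=\Phi(1)$. Then $\Phi(y_2)$ has coefficient $1-1/N>0$, so we may replace $\Phi(y_j)$ by $f(y_j)$ for all $j\ge2$. By (12), the result is $\log2+nU(d)$.

### A lower bound for cliques

Let $d\ge22$ and $\nu=d+1$. We show that
$$\log T(K_\nu)\ge\log\nu-0.74.\tag{23}$$

In $K_\nu$, take $v\notin S$, where $|S|=k\ge2$ and $j=\nu-k\ge2$. By (11) and symmetry,
$$2\,\mathbb E_S\ell_v=\frac kj\big(1-(j-1)g\big),$$
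where $g=g_{ww}$ is given by (10). In the model for $S'=S\setminus\{w\}$ we have $\ell_w\le N$. Lemma 6 gives
$$\frac{\mathbb E_{S'}\ell_w}N\le x:=\frac{k-1}{(d-1)(j+1)}\le\frac13.$$

In (10) we have $p(D)\ge p(d)$ and $p(D)/(D-1)=\langle\sin^2\cos^{D-2}\rangle$. So Lemma 7 and (3) give
$$g\le\frac{\langle\sin^2\,(\cos^2+x\sin^2)^N\rangle}{p(d)}=\frac1{d-1}\sum_{i=0}^N(2i+1)\,p(2i)\,\frac{p(2N-2i)}{p(2N)}\,x^i.$$
The coefficient of $x^i$ in this sum is at most $2^i$. Indeed, $(2i+1)p(2i)\le\sqrt{2i+1}$ by (2). By (4) and $2N\ge20$, the fraction is at most $20/(21-2i)$ for $1\le i\le5$, and at most $2i$ for $i\ge6$. Therefore
$$g\le\frac1{(d-1)(1-2x)}=\frac{j+1}{(j-1)\nu},\qquad\text{and so}\qquad 2\,\mathbb E_S\ell_v\ge\frac{k(k-1)}{j\nu}.$$

The product in (4) gives $p(d-2\ell)/p(d)\ge e^{\ell/d}$. By (9) and Jensen's inequality,
$$F(v,S)\ge\frac{k(k-1)}{2j\nu d}.$$
This also holds for $k\le1$. The last vertex has $F=-\log p(d)\ge\frac12\log\frac{\pi d}2$. Summing in (8) gives
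$$\log T(K_\nu)\ge\frac12\log\frac{\pi d}2+\frac12\Big(\sum_{j=1}^{\nu}\frac1j-\frac52+\frac2\nu\Big).$$
Now (23) follows from $\sum_{j\le\nu}1/j\ge\log\nu+0.577$ and $\log(\nu/d)\le2/\nu$.

### The second inequality in (22)

Let $d\ge22$. Then $c\le\frac12\log\nu-0.467$ by (2), and $f(y_2)\ge0.3$. Also
$$\tfrac12\log\tfrac d2-\tfrac N2\log\tfrac d{d-1}\le\tfrac12\log\tfrac\nu2-\tfrac14+\tfrac1{2d\nu}\le\tfrac12\log\nu-0.595.$$
Hence
$$\nu U(d)\le\log\nu-1.06+\frac{2(\log\nu-1.06)}{\nu-2}+\frac{\nu(\log\nu-1.5)}{(\nu-2)(\nu-3)}.$$
Both fractions decrease for $\nu\ge23$, and their sum at $\nu=23$ is less than $0.29$. So $\nu U(d)\le\log\nu-0.77$. Together with (23), this proves the inequality for $d\ge22$.

For $6\le d\le20$, the definition of $U$ and the known values of $\mathrm{RT}(d+1)$ [O] give the following bounds.

| $d$ | 6 | 8 | 10 | 12 | 14 | 16 | 18 | 20 |
|---|---|---|---|---|---|---|---|---|
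| $U(d)\le$ | .189 | .173 | .157 | .143 | .132 | .123 | .115 | .108 |
| $\beta(d)\ge$ | .209 | .189 | .172 | .158 | .146 | .136 | .128 | .120 |

This proves (22), and with it Theorem 4. ∎
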